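\documentclass[11pt]{article}
\usepackage[a4paper,left=2cm,right=2cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb R}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{assumptions}[thm]{Assumptions}

\title{A short proof of the stability theorem for Maurer-Cartan elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a one-page proof of Singh's stability theorem, which underlies cohomological criteria for the stability of fixed points of Poisson structures, Lie algebroids and related structures. The theorem concerns a differential graded Lie algebra $\mf g$, a subalgebra $\mf h$ of finite codimension and a Maurer-Cartan element $Q\in\mf h^1$. If $H^1(\mf g/\mf h)$ vanishes, then each Maurer-Cartan element near $Q$ is moved into $\mf h$ by a family of gauge transformations parametrized by a neighborhood of $0\in H^0(\mf g/\mf h)$.

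We exhibit these gauge transformations as the preimage of $H^0(\mf g/\mf h)$ under an explicit map close to the identity, and apply Brouwer's fixed point theorem. Conversely, the stability theorem implies Brouwer's. The same map shows that the family is smooth under a $C^1$-continuity condition which holds in the geometric applications. Without this condition the family need not admit a continuous parametrization.
\end{abstract}

\tableofcontents

\section{Introduction}
Poisson structures, Lie algebroids and Courant algebroids each determine a singular foliation on the underlying manifold. A leaf consisting of one point is called a fixed point. The equations for a fixed point are usually overdetermined: for a Poisson structure in dimension $n$ there are $\binom n2$ of them in $n$ unknowns. The structure equations can nevertheless force a fixed point to survive every small perturbation. Cohomological criteria for this were found by Crainic and Fernandes \cite{CF05,CF10} and, for fixed points of higher order, by Dufour and Wade \cite{DW}. Singh \cite{S1} reduced these and many similar problems to one question about a differential graded Lie algebra $\mf g$, a subalgebra $\mf h$ of finite codimension, and a Maurer-Cartan element $Q\in\mf h^1$:

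\emph{Can every Maurer-Cartan element of $\mf g$ close to $Q$ be moved into $\mf h$ by a small gauge transformation?}

By \cite[Theorem 3.20]{S1}, the answer is yes if the complex $\mf g/\mf h$, with its differential twisted by $Q$, is exact in degree $1$. The proof follows the strategy of \cite{DW}. It constructs two families of nonlinear maps, $\ev$ and $R$, with $R\circ\ev=0$, and uses two perturbation lemmas. The first says that maps near an immersion are injective on a common neighborhood. The second says that transverse intersections persist, and rests on the normal form for submersions and the Poincar\'e-Miranda theorem. The extension to $L_\infty$-algebras by Singh and Zambon \cite{SZ} is proved in the same way, and algebraic applications are given in \cite{S2}.

The closest other argument is that of Crainic, Sch\"atz and Struchiner \cite[Proposition 4.4]{CSS}, for zeros of a section annihilated by a linear bundle map. It uses transversality, the normal form for submersions and a degree computation.

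\subsection*{Main results}
In Section \ref{sec:main} we prove Singh's theorem under its original hypotheses (Theorem \ref{thm:main}). Let $d$ be the twisted differential of $\mf g/\mf h$, and let $\ev_{Q'}(v)$ be the class modulo $\mf h^1$ of the gauge transform of $Q'$ by $v\in\mf g^0/\mf h^0$. Exactness gives linear maps with $d\kappa_1+\kappa_2d=\id$ in degree $1$. We consider the single map
$$
\Phi_{Q'}(v)=v-\kappa_1\big(dv+\ev_{Q'}(v)\big),
$$
and argue as follows.
\begin{itemize}
\item[-] The Maurer-Cartan equation gives a \emph{linear} equation for $\ev_{Q'}(v)$. It implies that $\ev_{Q'}(v)=0$ exactly when $\Phi_{Q'}(v)\in\ker d$.
\item[-] The map $\Phi_{Q'}$ is close to the identity. By Brouwer's theorem, it takes every small value in $\ker d$.
\end{itemize}
The map $R$ and both perturbation lemmas disappear, and no normal form or transversality argument takes their place. The whole family of solutions is obtained at once.

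Section \ref{sec:reg} concerns the regularity of this family, which the statement in \cite{S1} leaves unspecified. The proof there obtains a submanifold from the last part of \cite[Lemma A.1]{S1}. This requires $\ev_{Q'}$ to be $C^1$-close to $\ev_Q$, whereas the listed hypotheses only give $C^0$-closeness. Theorem \ref{thm:main} covers both situations. We show that:
\begin{itemize}
\item[-] $C^1$-closeness, and hence smoothness, holds in the applications in \cite{S1,S2} (Proposition \ref{prop:c1});
\item[-] the stability theorem implies Brouwer's theorem, so the topological input of our proof is no stronger than the result (Example \ref{ex:brouwer});
\item[-] under the listed hypotheses alone, there may be no continuous parametrization (Example \ref{ex:bing}).
\end{itemize}

The map $\ev$, and the decomposition of a Maurer-Cartan element along a splitting, are taken from \cite{S1}. Solving only the exact part of an equation, and removing the remainder by an identity and a norm estimate, is a classical idea from Kuranishi's work \cite{Ku}; see also \cite{NR,CSS}. Daza and Mestre \cite{DM} use homotopy operators to prove rigidity and unobstructedness theorems. Our contribution is to combine the linear equation \eqref{eq:linear} with the map $\Phi_{Q'}$, so that the stability theorem becomes one fixed point problem on a ball.

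\section{The main theorem}\label{sec:main}
We fix notation in Section \ref{ssec:dgla}, and then state and prove the theorem in Section \ref{ssec:proof}.

\subsection{Differential graded Lie algebras}\label{ssec:dgla}
Let $(\mf g,\partial,[-,-])$ be a real, non-negatively graded differential graded Lie algebra. Its bracket is symmetric on $\mf g^1$, and $[\xi,X]=-[X,\xi]$ for $\xi\in\mf g^0$, $X\in \mf g^1$. The set of \emph{Maurer-Cartan elements} is
$$
MC(\mf g)=\{X\in\mf g^1\mid \partial X+\tfrac12[X,X]=0\}.
$$
For $Q\in MC(\mf g)$, the operator $\partial+[Q,-]$ squares to zero.

\begin{defn}
Suppose that $\mf g^1$ is a topological vector space, and let $\xi\in\mf g^0$, $X\in\mf g^1$. If
\begin{equation}\label{eq:gauge}
\frac{d}{dt}\gamma_t=[\xi,\gamma_t]-\partial\xi,\qquad\gamma_0=X
\end{equation}
has exactly one solution on $[0,1]$, then $X^\xi:=\gamma_1$ is the \emph{gauge transform} of $X$ by $\xi$.
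\end{defn}

\subsection{The main theorem: assumptions and proof}\label{ssec:proof}
We work under the hypotheses of \cite[Assumptions 3.17]{S1}.

\begin{assumptions}\label{ass}
The data are:
\begin{itemize}
\item[i)] a differential graded Lie algebra $\mf g$;
\item[ii)] a differential graded Lie subalgebra $\mf h$, with $E^i:=\mf g^i/\mf h^i$ of finite dimension for $i=0,1,2$;
\item[iii)] linear right inverses $\sigma_i$ of the projections $p_i:\mf g^i\to E^i$, for $i=0,1$;
\item[iv)] an element $Q\in MC(\mf g)\cap\mf h^1$.
\end{itemize}
They are subject to the following conditions.
\begin{itemize}
\item[a)] For $i=0,1,2$, the space $\mf g^i$ has a locally convex topology for which $p_i$ is continuous.
\item[b)] The differential $\mf g^1\to\mf g^2$ is continuous.
\item[c)] The bracket $\mf g^1\times\mf g^1\to\mf g^2$ is continuous.
\item[d)] For some open neighborhood $U$ of $0\in E^0$, the map $(v,Q')\mapsto(Q')^{\sigma_0v}$ is defined and continuous on $U\times\mf g^1$. For each $Q'\in\mf g^1$, the map
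$$
\ev_{Q'}:U\to E^1,\qquad \ev_{Q'}(v):=p_1\big((Q')^{\sigma_0v}\big)
$$
is smooth.
\item[e)] For $v\in U$, we have $Q'\in MC(\mf g)$ if and only if $(Q')^{\sigma_0v}\in MC(\mf g)$.
\end{itemize}
\end{assumptions}

Write $d$ for the differential that $\partial+[Q,-]$ induces on $\mf g/\mf h$, and $H^i$ for its cohomology. In particular $H^0=\ker(d:E^0\to E^1)$. Fix Euclidean norms on $E^0$ and $E^1$. The next condition is used only for the smoothness statement.

\begin{defn}\label{def:c1}
We say that $\ev$ is \emph{$C^1$-continuous} if, for some closed ball $B_0\subseteq U$ centered at $0$, the map $Q'\mapsto\ev_{Q'}|_{B_0}$ from $\mf g^1$ to $C^1(B_0,E^1)$ is continuous at $Q$.
\end{defn}

\begin{thm}[Main theorem, {\cite[Theorem 3.20]{S1}}]\label{thm:main}
Let Assumptions \ref{ass} hold, suppose that $H^1=0$, and let $V\subseteq U$ be an open neighborhood of $0$.
\begin{itemize}
\item[i)] There are open neighborhoods $\mc U\subseteq MC(\mf g)$ of $Q$ and $O\subseteq H^0$ of $0$ such that every $Q'\in\mc U$ admits an injective map $O\to V$, $z\mapsto v_z$, with
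$$
(Q')^{\sigma_0v_z}\in\mf h^1\qquad\text{for all }z\in O.
$$
The family is a graph over $O$: we have $Pv_z=z$ for a fixed linear projection $P:E^0\to H^0$.
\item[ii)] If $\ev$ is $C^1$-continuous, then one can also arrange the following. In a fixed open ball around $0$, the set of all $v$ with $(Q')^{\sigma_0v}\in\mf h^1$ is a smooth submanifold, and $z\mapsto v_z$ is a diffeomorphism from $O$ onto an open subset of it.
\end{itemize}
\end{thm}

\begin{proof}
Choose a linear map $\kappa_1:E^1\to E^0$ such that $d\kappa_1$ is the identity on $dE^0$. Since $H^1=0$, the map $\id-d\kappa_1$ vanishes on $\ker(d:E^1\to E^2)$. Hence there is a linear map $\kappa_2:E^2\to E^1$ with
\begin{equation}\label{eq:homotopy}
d\kappa_1+\kappa_2d=\id_{E^1}.
\end{equation}
Put $P:=\id_{E^0}-\kappa_1d$. Then $dP=0$ and $P|_{H^0}=\id$, so $P$ is a projection onto $H^0$. Define
$$
\Phi_{Q'}:U\to E^0,\qquad\Phi_{Q'}(v):=Pv-\kappa_1\ev_{Q'}(v).
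$$

\emph{Step 1: a linear equation.} For $X\in\mf g^1$, put $x:=p_1X$ and $s:=\sigma_1x$, and define a linear map
$$
A_X:E^1\to E^2,\qquad A_Xw:=p_2\big[Q-X+\tfrac12s,\ \sigma_1w\big].
$$
It depends continuously on $X$ by a) and c), and $A_Q=0$. So $\mc W:=\{X\in\mf g^1\mid\|\kappa_2A_X\|<1\}$ is an open neighborhood of $Q$. Now let $X\in MC(\mf g)$. With $Y:=X-s\in\mf h^1$, the Maurer-Cartan equation reads
$$
\big(\partial Y+\tfrac12[Y,Y]\big)+\partial s+[X-\tfrac12s,s]=0.
$$
The term in parentheses lies in $\mf h^2$. Since $dx=p_2(\partial s+[Q,s])$, applying $p_2$ gives
\begin{equation}\label{eq:linear}
dx=A_Xx.
\end{equation}

\emph{Step 2: the solutions are the preimage of $H^0$.} Let $Q'\in MC(\mf g)$ and $v\in U$, and suppose that $X:=(Q')^{\sigma_0v}$ lies in $\mc W$. We claim that
\begin{equation}\label{eq:key}
X\in\mf h^1\iff\Phi_{Q'}(v)\in H^0.
\end{equation}
Here $x=\ev_{Q'}(v)$, so $d\Phi_{Q'}(v)=-d\kappa_1x$. This vanishes if $x=0$. Conversely, suppose that it vanishes. By e), $X$ is a Maurer-Cartan element, so \eqref{eq:homotopy} and \eqref{eq:linear} give $x=\kappa_2A_Xx$. As $\|\kappa_2A_X\|<1$, we get $x=0$.

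\emph{Step 3: $\Phi_{Q'}$ takes all small values.} Let $\gamma$ solve \eqref{eq:gauge} for $\xi=\sigma_0v$ with $\gamma_0=Q$. By uniqueness and rescaling of time, $Q^{\sigma_0(tv)}=\gamma_t$ for small $t\geq0$. Hence $\ev_Q(0)=0$ and
$$
D_0\ev_Q(v)=p_1\big([\sigma_0v,Q]-\partial\sigma_0v\big)=-dv.
$$
It follows that $\Phi_Q(0)=0$ and $D_0\Phi_Q=P+\kappa_1d=\id$. Choose a closed ball $B=\{|v|\leq r\}\subseteq V$ on which $Q^{\sigma_0v}\in\mc W$ and $\|\id-D_v\Phi_Q\|<\frac12$. Let $\mc U$ consist of those $Q'\in MC(\mf g)$ for which
$$
(Q')^{\sigma_0v}\in\mc W\quad\text{and}\quad|v-\Phi_{Q'}(v)|<r/2\qquad\text{for all }v\in B.
$$
This set contains $Q$ by the mean value inequality. It is open by d) and the compactness of $B$.

Let $O:=\{z\in H^0\mid|z|<r/2\}$. For $Q'\in\mc U$ and $z\in O$, the map
$$
v\mapsto z+v-\Phi_{Q'}(v)
$$
sends $B$ into its interior. By Brouwer's theorem (every continuous self-map of a closed Euclidean ball has a fixed point), there is an interior point $v_z$ with $\Phi_{Q'}(v_z)=z$. Now \eqref{eq:key} gives $(Q')^{\sigma_0v_z}\in\mf h^1$. Thus $\ev_{Q'}(v_z)=0$ and $z=Pv_z$, which proves i).

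\emph{Step 4: smoothness.} In case ii), take $B\subseteq B_0$ and shrink $\mc U$ so that $\|\id-D_v\Phi_{Q'}\|<\frac12$ on $B$ for all $Q'\in\mc U$. Then $D_v\Phi_{Q'}$ is invertible, and $|\Phi_{Q'}(v)-\Phi_{Q'}(w)|\geq\frac12|v-w|$ on $B$. By the inverse function theorem, $\Phi_{Q'}$ maps the interior of $B$ diffeomorphically onto an open set. By \eqref{eq:key}, the solutions in this open ball form the submanifold $\Phi_{Q'}^{-1}(H^0)$, and $v_z=\Phi_{Q'}^{-1}(z)$.
\end{proof}

\begin{rmk}
We compare the argument with \cite{S1}, and note that it also covers the known variants of the theorem.
\begin{itemize}
\item[i)] Equation \eqref{eq:linear} is the identity $R\circ\ev=0$ of \cite{S1}, with one factor of the quadratic term moved into the coefficient $A_X$. Singh observes in \cite[Section 2]{S1} that the immersion lemma can be skipped for first order fixed points of Lie algebroids, where $R$ is linear. Step 1 shows that the quadratic term in the general case is no obstacle to this.
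\item[ii)] Condition b) was not used. Condition c) served only to make $X\mapsto p_2[X,\sigma_1w]$ continuous for each $w\in E^1$. This also holds under the alternative hypothesis of \cite[Lemma 3.22]{S1}, where the bracket modulo $\mf h^2$ factors through a finite-dimensional Hausdorff quotient of $\mf g^1$.
\item[iii)] Let $K\subseteq E^1$ be a subspace containing $p_1(MC(\mf g))$. As in \cite[Remark 3.21ix)]{S1}, the hypothesis $H^1=0$ can be replaced by $K\cap\ker d=dE^0$. Indeed, our construction then gives \eqref{eq:homotopy} on $K$, and that identity is only applied to classes of Maurer-Cartan elements.
\item[iv)] For the $L_\infty$-algebras of \cite{SZ}, with degrees shifted to match ours, the Maurer-Cartan equation is $F(X)=0$ for a continuous polynomial map $F$ with $F(\mf h^1)\subseteq\mf h^2$. Integrating the derivative of $p_2F$ from $X-s$ to $X$ gives \eqref{eq:linear} with
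$$
A_Xw=dw-\int_0^1p_2\,D_{X-ts}F(\sigma_1w)\,\mathrm dt.
$$
Again $A_X$ is continuous in $X$ and $A_Q=0$. Steps 2--4 apply after replacing $\ev$ by $-\ev$, to match the sign convention of \cite{SZ}.
\end{itemize}
\end{rmk}

\section{Regularity of the family}\label{sec:reg}
This section is not needed for the proof of Theorem \ref{thm:main}. We first give criteria for part ii) to apply, and then study a class of examples in which it need not apply.

\subsection{Criteria for smoothness}
Equation \eqref{eq:gauge} is affine in $\gamma$. By uniqueness of solutions, $\ev_{Q'}(v)$ is therefore affine in $Q'$, and
$$
\ev_{Q'}(v)-\ev_Q(v)=L_v(Q'-Q)
$$
for linear maps $L_v:\mf g^1\to E^1$. By d), each $L_v$ is continuous, and $L_v(X)$ is smooth in $v$ for fixed $X$.

\begin{prop}\label{prop:c1}
Under Assumptions \ref{ass}, $\ev$ is $C^1$-continuous in each of the following cases.
\begin{itemize}
\item[i)] The space $\mf g^1$ is barrelled, for instance finite-dimensional or Fr\'echet.
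\item[ii)] The space $\mf g^1$ consists of the smooth sections of a vector bundle over a manifold $M$, with the weak $C^k$-topology for some $k\geq1$. Moreover $L_v(X)=\ell_v\big(j^{k-1}_{q(v)}X\big)$, where the point $q(v)\in M$ and the linear map $\ell_v$ on $(k-1)$-jets depend smoothly on $v$.
\end{itemize}
\end{prop}

\begin{proof}
Let $B_0\subseteq U$ be a closed ball centered at $0$. It is enough to bound the $C^1$-norm of $v\mapsto L_v(X)$ on $B_0$ by a continuous seminorm of $X$.

In case i), the maps $L_v$ and $(L_v-L_w)/|v-w|$, for $v\neq w$ in $B_0$, are pointwise bounded by smoothness in $v$. The Banach-Steinhaus theorem \cite[III.4.2]{Sch} says that a pointwise bounded family of continuous linear maps from a barrelled space to a normed space is equicontinuous. This gives the seminorm.

In case ii), the chain rule bounds the $C^1$-norm by a constant times the $C^k$-seminorm of $X$ over the compact set $q(B_0)$.
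\end{proof}

Case i) covers the finite-dimensional applications in \cite{S2}. Case ii) covers those in \cite[Sections 4 and 5]{S1}. There the linear part of the gauge action consists of bundle automorphisms depending smoothly on $v$, and $p_1$ only involves a jet at the fixed point whose order is below that of the chosen topology.

\begin{exmp}[Poisson structures]
Let $\mf g^i$ consist of the $(i+1)$-vector fields on $\R^n$, with the Schouten bracket and $\partial=0$. Let $\mf h$ consist of those vanishing at $0$, and let $\sigma_i$ be extension to constant fields. Give $\mf g^1$ the weak $C^1$-topology, and $\mf g^0,\mf g^2$ the weak $C^0$-topology. The gauge action is translation, so $\ev_{\pi'}(v)=\pi'(v)$ and case ii) applies. If $Q$ is a Poisson structure vanishing at $0$, then $H^1$ is the second Chevalley-Eilenberg cohomology of its isotropy Lie algebra with trivial coefficients. When this vanishes, the zeros near $0$ of any nearby Poisson structure form a nonempty submanifold of dimension $\dim H^0$. This recovers the criterion of \cite{CF05,CF10} for fixed points.
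\end{exmp}

\subsection{Zeros of smooth maps}
\subsubsection{The ingredients}
Let $\mf g^0=\R^n$, let $\mf g^1=C^\infty(\R^n,\R^m)$ with the topology of uniform convergence on compact sets, and let all other degrees be zero. Take $\partial=0$, and let the only nonzero bracket be the directional derivative $[v,f]=-[f,v]=\partial_vf$. Put
$$
\mf h^0=0,\qquad\mf h^1=\{f\mid f(0)=0\},
$$
with $\sigma_0=\id$ and $\sigma_1$ the inclusion of the constants. Let $Q:\R^n\to\R^m$ be a linear surjection.

Every element of $\mf g^1$ is a Maurer-Cartan element. The path $\gamma_t=f(\,\cdot+tv)$ solves \eqref{eq:gauge} for $\xi=v$ and $X=f$. It is the only solution, since for any solution and any $u\in\R^n$ the function $t\mapsto\gamma_t(u-tv)$ has derivative zero. Thus $f^v=f(\,\cdot+v)$, which is jointly continuous in $(v,f)$, and $\ev_f=f$. Assumptions \ref{ass} hold with $U=\R^n$. Finally $d=-Q$ on $E^0$, so $H^1=0$ and $H^0=\ker Q$.

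\subsubsection{Applying the main theorem}
In this setting, Theorem \ref{thm:main} produces zeros of smooth maps that are $C^0$-close to $Q$.

\begin{exmp}[Brouwer's theorem]\label{ex:brouwer}
Take $m=n$ and $Q=\id$. Suppose that $g$ were a continuous self-map of the closed unit ball without fixed points. Extend $g$ to $\R^n$ by composing with the radial retraction. The extension is bounded and uniformly continuous, and $\inf_u|u-g(u)|>0$. After mollifying, we may assume that it is also smooth. The maps
$$
f_\varepsilon(u)=u-\varepsilon g(u/\varepsilon)
$$
have no zeros and converge uniformly to $Q$ as $\varepsilon\to0$. This contradicts Theorem \ref{thm:main}i). Hence any proof of the stability theorem under Assumptions \ref{ass} also proves Brouwer's theorem.
\end{exmp}

\begin{exmp}[No continuous parametrization]\label{ex:bing}
Take $n=2$, $m=1$ and $Q(x,y)=x$, so that $H^0$ is a line. Bing \cite{Bing} constructed a hereditarily indecomposable plane continuum that separates the plane, now called the pseudo-circle. In particular, there is a compact set $C\subseteq\mathbb C$ which contains no arc and has disconnected complement. Translate $C$ so that $0$ lies in a bounded component of the complement, and put
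$$
Z:=\{(x,y)\mid e^{x+iy}\in C\}.
$$
Since the exponential map is locally injective, the closed set $Z$ contains no arc. Its complement is a disjoint union of open sets $\Omega_-$ and $\Omega_+$, with $\{\pm x\geq N\}\subseteq\Omega_\pm$ for some $N>0$: take for $\Omega_-$ the preimage of the component of $0$.

Choose smooth functions $\varphi_\pm:\R^2\to[0,1]$ that are positive exactly on $\Omega_\pm$. Choose also a smooth compactly supported $\chi:\R\to[0,1]$ equal to $1$ on $[-N,N]$. The function
$$
f:=\chi(x)(\varphi_+-\varphi_-)+(1-\chi(x))\,x
$$
has zero set $Z$, and $f-Q$ is bounded. So $f_\varepsilon(u):=\varepsilon f(u/\varepsilon)$ converges uniformly to $Q$, while its zero set $\varepsilon Z$ contains no arc. For $Q'=f_\varepsilon$, no continuous injective map from a neighborhood of $0\in H^0$ takes values in the set of solutions.
\end{exmp}

\begin{rmk}
Example \ref{ex:bing} shows that the regularity conclusion of Theorem \ref{thm:main}ii) does not follow from Assumptions \ref{ass} alone. The versions of the theorem in \cite{SZ,S2}, which assert a smooth parametrization, should therefore be read with a condition such as Definition \ref{def:c1} included.
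\end{rmk}

\end{document}
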